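\documentclass[11pt]{article}

\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\SL}{SL}
\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}

\title{A short proof of the sharp bound for frame counts\\ in the special linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{Key words and phrases.} frames, special linear group,
unit minors, finite sets, Zarankiewicz problem.}
\endgroup

\begin{abstract}
Let $k$ be a field, let $E\subset k^n$ be finite, and let $\tau\in k^*$.
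Slavov proved that $O_n(|E|^{n-1/n})$ tuples in $E^n$ have determinant
$\tau$. We give a short, self-contained proof of the explicit bound
$n|E|^{n-1/n}$, using one double count, H\"older's inequality, and one
induction. A small change in the argument replaces the constant $n$ by
$1+o(1)$, which is best possible.
\end{abstract}

\section{Introduction}

Fix a field $k$ and an integer $n\geq1$, and write $V=k^n$. To a basis
$u=(u_1,\dots,u_n)$ of $V$ and a finite set $E\subset V$, attach the set
\[
T_{E,u}:=\{g\in\SL_n(k)\ |\ gu_1,\dots,gu_n\in E\}.
\]
For $\tau\in k^*$, put
\[
D_\tau:=\{(x_1,\dots,x_n)\in V^n\ |\ \det(x_1,\dots,x_n)=\tau\}.
\]
When $\tau=\det(u_1,\dots,u_n)$, the elements of $D_\tau$ are called
\defi{$\SL_n$-frames} of type $u$, and $g\mapsto(gu_1,\dots,gu_n)$ is a
bijection from $T_{E,u}$ onto $D_\tau\cap E^n$. The problem is to improve
on the obvious estimate $|T_{E,u}|\leq|E|^n$ uniformly in $k$.

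Pham, Le Quang-Hung and Slavov \cite{PLS} obtained the exponent $3/2$ for
the related problem of setwise stabilizers in $\SL_2$ over a finite field.
Slavov \cite[Theorems~3 and~4]{Slavov} then proved that
$|T_{E,u}|=O_n(|E|^{n-1/n})$ for all $n$ and $k$. This is the result that
we reprove; we do not treat the other classical groups studied in
\cite{Slavov}.

\subsection{The special linear group}

We prove Slavov's theorem in the following explicit form.

\begin{theorem}\label{Thm:main}
For every field $k$, every finite $E\subset k^n$, and every $\tau\in k^*$,
\[
|D_\tau\cap E^n|\leq n|E|^{n-1/n}.
\]
Equivalently, $|T_{E,u}|\leq n|E|^{n-1/n}$ for every basis $u$ of $k^n$.
\end{theorem}

Section \ref{Sec:SL_n} contains the whole proof. The argument in
\cite{Slavov} passes to weighted sets, with some vectors frozen and an
extra span condition. It runs three nested inductions and distinguishes
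cases according to whether a rich line exists. Here $V$ and $E$ never
change, and the induction is on the number of variables alone.

\subsection{The leading constant}

The proof is direct enough to give the optimal leading constant as well.

\begin{theorem}\label{Thm:constant}
If $n\geq2$, then in the setting of Theorem \ref{Thm:main},
\[
|D_\tau\cap E^n|\leq |E|^{n-1/n}+(n-1)|E|^{n-1/(n-1)}.
\]
\end{theorem}

For fixed $n$, the right-hand side is $(1+o(1))|E|^{n-1/n}$ as
$|E|\to\infty$, and Example \ref{Exa:subfield} matches this. We prove
Theorem \ref{Thm:constant} in Section \ref{Sec:constant}.

\subsection{Relation to earlier work}

The closest earlier argument is due to Do \cite{Do}, who works over $\R$
and obtains a smaller exponent there by polynomial partitioning. We use two
ideas from her paper. The first is that the unit-minor hypergraph contains
no $K_{2,\dots,2}$ \cite[Section~5.2]{Do}, a fact whose proof she credits
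to Ben Yang. This is Lemma \ref{Lem:box} below, which we prove over any
field. The second is the inductive scheme of \cite[Section~4]{Do}, which
extends an argument of Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ} from
graphs to hypergraphs: find vertices with similar neighborhoods, and apply
induction to their common neighborhood.

In those papers, similar vertices are found by combining Haussler's packing
lemma \cite{Haussler} with a bound on the number of sign patterns of
polynomials. For graphs over arbitrary fields, Milojevi\'c, Sudakov and
Tomon \cite{MST} use zero patterns in the same way. Our simplification is
Lemma \ref{Lem:partner}, which replaces both tools by a few lines of
counting. The greedy count in its proof is of a familiar kind; it is dual
to the count of spanning tuples in nondegenerate flats used by Lund
\cite[Section~3]{Lund}. No result from any of these papers is assumed below.

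\section{Examples}

We recall the finite-subfield example of \cite[Section~2.1]{Slavov}, which
goes back to \cite{PLS}.

\begin{example}\label{Exa:subfield}
Suppose that $\F_q\subset k$. Take $E=\F_q^n$ and $\tau=1$. Then
\[
|D_1\cap E^n|=|\SL_n(\F_q)|=q^{n^2-1}\prod_{i=2}^n(1-q^{-i})
=|E|^{n-1/n}\prod_{i=2}^n(1-q^{-i}).
\]
The product tends to $1$ as $q\to\infty$. Hence neither the exponent in
Theorem \ref{Thm:main} nor the leading constant in Theorem
\ref{Thm:constant} can be lowered, even over a fixed algebraically closed
field of positive characteristic.
\end{example}

\section{The special linear group}\label{Sec:SL_n}

From now on, $E\subset V$ is finite and, as we may assume, nonempty.

\subsection{Setup for the proposition on box-free sets}

A \defi{flat} is an affine subspace of $V$ or the empty set; an
intersection of flats is a flat. Let $r\geq1$ and $S\subset V^r$. A
\defi{section} of $S$ is a set of the form
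\[
\{y\in V\ |\ (x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_r)\in S\},
\]
where the index $i$ and the vectors $x_j\in V$, $j\neq i$, are fixed. We
call $S$ \defi{box-free} if it contains no product
$\{x_1,x_1'\}\times\dots\times\{x_r,x_r'\}$ with $x_i\neq x_i'$ for all $i$.

\begin{proposition}\label{Prop:box_free}
Let $S\subset V^r$ be a box-free set all of whose sections are flats. Then
\[
|S\cap E^r|\leq r|E|^{r-1/n}.
\]
\end{proposition}

We prove this in Section \ref{Sec:proof_prop}.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Each section of $D_\tau$ is the solution set of one linear equation, hence
a flat. By Lemma \ref{Lem:box} below, $D_\tau$ is box-free. Apply
Proposition \ref{Prop:box_free} with $r=n$.
\end{proof}

\subsection{Linear algebra preparations}

\begin{lemma}\label{Lem:box}
For $\tau\in k^*$, the set $D_\tau$ is box-free.
\end{lemma}

\begin{proof}
Suppose that $D_\tau$ contains $\prod_j\{x_j,x_j'\}$, with $x_j\neq x_j'$
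for all $j$. Multiplying all vectors by the inverse of the matrix
$(x_1,\dots,x_n)$, we may assume that $x_j=e_j$ is the $j$-th standard
basis vector and $\tau=1$. Write $x_j'=e_j+\sum_i b_{ij}e_i$. Form a
directed graph on $\{1,\dots,n\}$, loops allowed, with an arc $j\to i$
whenever $b_{ij}\neq0$.

Every vertex has an outgoing arc, so there is a directed cycle. Take a
shortest one, with vertex set $C$, and let $\beta\neq0$ be the product of
the $b_{ij}$ along it. There is no further arc or loop within $C$, since
it would produce a shorter cycle. Therefore the matrix with columns $x_j'$
for $j\in C$ and $e_j$ for $j\notin C$ has determinant
\[
\det(\delta_{ij}+b_{ij})_{i,j\in C}=1+(-1)^{|C|-1}\beta\neq1,
\]
a contradiction.
\end{proof}

The next lemma gives each point of $E$ a partner that lies on nearly all
the flats through it. The partner is not required to belong to $E$.

\begin{lemma}\label{Lem:partner}
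Let $(F_z)_{z\in Z}$ be a finite family of flats, repetitions allowed. One
can assign to each $x\in E$ a point $x'\in V\setminus\{x\}$ so that
\[
\#\{(x,z)\in E\times Z\ |\ x\in F_z,\ x'\notin F_z\}\leq|E|^{1-1/n}|Z|.
\]
\end{lemma}

\begin{proof}
For $x\in E$, put
\[
d(x):=\min_{y\in V\setminus\{x\}}\#\{z\in Z\ |\ x\in F_z,\ y\notin F_z\},
\]
and let $x'$ be a point at which the minimum is attained. The quantity to
be bounded is then $\sum_{x\in E}d(x)$.

We claim that at least $d(x)^n$ sequences $(z_1,\dots,z_n)\in Z^n$ satisfy
$F_{z_1}\cap\dots\cap F_{z_n}=\{x\}$. Choose the terms one at a time. Let
$L\ni x$ be the intersection of the flats chosen so far, with $L=V$ at the
start. Fix a point $y\neq x$, taking $y\in L$ if $L\neq\{x\}$. As the next
term, take any of the at least $d(x)$ indices $z$ with $x\in F_z$ and
$y\notin F_z$. This keeps $x$ in $L$, and it lowers $\dim L$ unless
$L=\{x\}$ already. After $n$ steps $L=\{x\}$, which proves the claim.

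Each such sequence determines $x$, so $\sum_{x\in E}d(x)^n\leq|Z|^n$.
H\"older's inequality now gives $\sum_{x\in E}d(x)\leq|E|^{1-1/n}|Z|$.
\end{proof}

\subsection{Proof of the proposition on box-free sets}\label{Sec:proof_prop}

We use induction on $r$. For $r=1$, box-free means that $|S|\leq1$, and
the bound holds.

Let $r\geq2$. For $x\in V$, put $S_x:=\{z\in V^{r-1}\ |\ (x,z)\in S\}$.
Apply Lemma \ref{Lem:partner} to the flats
$F_z:=\{x\in V\ |\ (x,z)\in S\}$, indexed by $Z=E^{r-1}$. It provides
partners $x'\neq x$ such that at most $|E|^{r-1/n}$ pairs
$(x,z)\in S\cap E^r$ have $(x',z)\notin S$. All other pairs have
$z\in S_x\cap S_{x'}$, so
\begin{equation}\label{eq:step}
|S\cap E^r|\leq|E|^{r-1/n}+\sum_{x\in E}|S_x\cap S_{x'}\cap E^{r-1}|.
\end{equation}
Each section of $S_x\cap S_{x'}$ is an intersection of two sections of
$S$, hence a flat. Also, $S_x\cap S_{x'}$ is box-free, since a box $B$ in
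it would give the box $\{x,x'\}\times B$ in $S$. By induction, each of the
$|E|$ summands in \eqref{eq:step} is at most $(r-1)|E|^{r-1-1/n}$. Thus
$|S\cap E^r|\leq r|E|^{r-1/n}$. \qed

\section{The leading constant}\label{Sec:constant}

Let $n\geq2$. For $v\in V\setminus\{0\}$, call a flat $F$ \defi{$v$-good}
if $F+v=F$ or $\dim F\leq n-2$. An intersection of two $v$-good flats is
$v$-good.

\begin{lemma}\label{Lem:good}
Let $v\neq0$, and let $S\subset V^r$ be a box-free set all of whose
sections are $v$-good flats. Then $|S\cap E^r|\leq r|E|^{r-1/(n-1)}$.
\end{lemma}

\begin{proof}
Suppose that all the flats in Lemma \ref{Lem:partner} are $v$-good. In the
proof of that lemma, take $y=x+v$ at the first step. Then $F_{z_1}$
contains $x$ but not $x+v$, so $\dim F_{z_1}\leq n-2$, and $n-1$ steps
suffice to reach $L=\{x\}$. Hence $\sum_{x\in E}d(x)^{n-1}\leq|Z|^{n-1}$,
and the bound in Lemma \ref{Lem:partner} improves to $|E|^{1-1/(n-1)}|Z|$.
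Since the sections of $S_x\cap S_{x'}$ are again $v$-good, the induction
of Section \ref{Sec:proof_prop} goes through with $1/(n-1)$ in place of
$1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:constant}]
Consider \eqref{eq:step} with $S=D_\tau$ and $r=n$. If $x=0$, then $S_x$
is empty. Let $x\neq0$. Since $\tau\neq0$, a nonempty section $H$ of $S_x$
is an affine hyperplane. Moreover $H+x=H$, because adding the first column
$x$ to another column does not change the determinant. Every nonempty
section of $S_x\cap S_{x'}$ is a flat inside such an $H$, so it equals $H$
or has dimension at most $n-2$. Thus all sections of the box-free set
$S_x\cap S_{x'}$ are $x$-good. By Lemma \ref{Lem:good}, each summand in
\eqref{eq:step} is at most $(n-1)|E|^{n-1-1/(n-1)}$, and the theorem
follows.
\end{proof}

\section*{AI Disclosure}

The proofs and the text of this note were produced by an AI model.

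\end{document}
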